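# Arbitrarily Many Chaotic–Periodic Alternations in a Financial System with Two Delays

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that chaotic–periodic alternation, so far observed only numerically, occurs in the Ma–Chen financial system with Pyragas feedback and a delayed price response. For all positive values of the three economic parameters and every $N$, there are a gain, an implementation delay and an open set of initial data for which the dynamics pass at least $N$ times from regular to chaotic as the transmission delay grows. In the regular windows the attractor is a torus of zero entropy, and for infinitely many delays in each window all these solutions converge to periodic orbits. In the chaotic windows the attractor has positive entropy and an invariant measure with a positive Lyapunov exponent. Both delays can be arbitrarily short.

## 1 Introduction

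Irregular fluctuations of financial variables need not come from external shocks, since nonlinear interactions can produce them unaided. A standard example is the model of Huang and Li (1993), studied by Ma and Chen (2001), which couples the interest rate, the investment demand and the price index.

Policies act on outdated information and prices adjust late, so delayed versions of this model have received much attention. Chen (2008) added feedback of the kind introduced by Pyragas (1992). Son and Park (2011), Ding, Jiang and Wang (2012), and Ding and Cao (2015) studied Hopf and codimension-two bifurcations, while chaos was explored by simulation.

The closest work is that of Salinas-Gutiérrez, Breña-Medina, González-Olvera and Flores-Pérez (2026), who combine Pyragas feedback with a second delay in the price equation. For one set of economic parameters, their simulations switch several times between chaotic and periodic motion under small increments of that delay. They also report positive Lyapunov estimates on orbits that appear periodic, which makes a proof desirable.

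Proofs of chaos in delay equations often rely on specially designed nonlinearities (Lani-Wayda and Walther, 1995). The Mackey–Glass equation was settled only recently, with computer assistance (Hénot, Lessard and Mireles James, 2026). For a scalar price model with two delays, Balázs, Hoang and Krisztin (2026) obtained infinitely many periodic orbits. We know of no proof of chaos, or of alternation, for the delayed Ma–Chen system.

The main contribution of this work is an analytic proof of arbitrarily many alternations, for every choice of the economic parameters and with a formula for the windows. The system is reduced first to a phase equation and then to a one-dimensional map. That phase equation was derived formally for lasers by Alsing et al. (1996). Our passage to a map uses the idea of scattering on resonances (Neishtadt, 2005). We also use the crossing argument for topological horseshoes (Kennedy and Yorke, 2001) and the cone argument for inertial manifolds (Mallet-Paret and Sell, 1988).

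Section 2 states the model and Section 3 gives the reduction. Section 4 contains the theorem and its proof, Section 5 discusses it, and Section 6 concludes. Appendix A justifies the reduction.

## 2 Problem Characterization

Let $x$ be the interest rate, $y$ the investment demand and $z$ the price index. The system of Salinas-Gutiérrez et al. (2026) is

$$
\begin{cases}
x'=z+(y-a)x+K[x(t)-x(t-\tau_1)],\\
y'=1-by-x^2,\\
z'=-x(t-\tau_2)-cz.
\end{cases}\tag{1}
$$

The savings rate $a$, the investment cost $b$ and the demand elasticity $c$ are positive. The gain is $K$, the implementation delay is $\tau_1$, and the transmission delay is $\tau_2$. A state consists of a continuous history of $x$ and the current values of $y$ and $z$.

We fix $a,b,c$, choose $K$ and $\tau_1$, and ask how the fate of one set of initial data changes with $\tau_2$.

## 3 Equilibria Analysis and Analytical Methodology

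The equilibria are $(0,1/b,0)$ and, when $x_*^2=1-ab-b/c$ is positive, $(\pm x_*,a+1/c,\mp x_*/c)$. The solutions studied here lie far from them. When $K\tau_1$ is slightly above one, the feedback makes $x$ oscillate rapidly, and $y$ settles near the level at which this oscillation neither grows nor decays.

Fix $\Lambda>0$, to be chosen later, and put $k=3(b\Lambda^2)^{-1/3}$. For small $\varepsilon>0$ define

$$
\begin{gathered}
\eta=\varepsilon^3,\qquad \omega=k\varepsilon^{-5},\qquad \gamma=\frac b8+\frac{1-ab}{4\eta\omega},\qquad \tau_1=\frac\eta\omega,\qquad K=\frac{\omega e^{-\gamma\tau_1}}{\sin\eta},\\
v=\gamma+K-\omega\cot\eta,\qquad I=1-ab+bv,\qquad \Omega=\sqrt{2I/3},\qquad \tau_*=\frac{\pi}{3\Omega}.
\end{gathered}\tag{2}
$$

We take $\tau_2\in[\tau_*,(1+\varepsilon)\tau_*]$ and histories on $[-2\tau_*,0]$. Taylor expansion gives

$$
v=\frac{\eta\omega}2+O(\varepsilon^4),\qquad I\asymp\varepsilon^{-2},\qquad \Omega\asymp\varepsilon^{-1},\qquad \frac{3}{\eta^2\omega\Omega}=\Lambda+O(\varepsilon^2).\tag{3}
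$$

Here $\asymp$ means that the ratio is bounded above and below by positive constants. The letter $C$ denotes constants independent of $\varepsilon$.

### 3.1 Reduction to a phase equation

With $Y=y-a+v$, the first equation of (1) becomes

$$x'=(K-v)x-Kx(t-\tau_1)+Yx+z.$$

By (2), $\lambda=-\gamma+i\omega$ is a root of $\Delta(\lambda)=\lambda+v-K+Ke^{-\lambda\tau_1}$. Write $\kappa=1/\Delta'(\lambda)=\kappa_1-i\kappa_2$. The amplitude of this mode is

$$
A(t)=\kappa\Big[x(t)-K\int_{-\tau_1}^0e^{-\lambda(\sigma+\tau_1)}x(t+\sigma)\,d\sigma\Big]=\sqrt{I/2}\;e^{r+i\Theta}.\tag{4}
$$

Put $X=x/\sqrt{2I}$ and $Z=z/\sqrt{2I}$. Define $\theta,w,u,\zeta,\chi$ by

$$
\begin{gathered}
\Theta=\omega t+\theta,\qquad Y=Y_1-\frac{I}{2\omega}\sin2\Theta,\qquad Y_1=-\eta\Omega w,\\
r=\frac{\eta u}3+\frac{\kappa_2Y_1}{2\omega}\cos2\Theta-\frac{\gamma}{4\omega}\sin4\Theta,\qquad \zeta(t)=\omega Z(t+\tau_2)+e^r\sin\Theta,\\
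\chi_t(\sigma)=\varepsilon^{-8}\big[X(t+\sigma)-\operatorname{Re}e^{r(t)+i\Theta(t)+\lambda\sigma}\big],\qquad -\tau_1\le\sigma\le0.
\end{gathered}\tag{5}
$$

The value $Z(t+\tau_2)$ is determined by the state at time $t$. Conversely, these variables on $[t-2\tau_2,t]$ determine that state.

In the slow time $s=\pi t/(3\tau_2)$, denoted by dots, the transmission delay becomes $\tau=\pi/3$. The limiting system is the phase equation

$$
\dot\theta=w,\qquad \dot w=u,\qquad \dot u=-w+\Lambda\cos\big(\varphi+\theta(s)-\theta(s-\tau)\big),\qquad \varphi\equiv\omega\tau_2\pmod{2\pi}.\tag{6}
$$

Let $V(s)\in C([-2\tau,0],\mathbb R^3)$ be the segment of $(\theta,w,u)$. Call a solution *$B$-bounded at $s_0$* if $|w|,|u|,|\zeta|,\|\chi\|\le B$ on $[s_0-2\tau,s_0]$.

**Lemma 1.** *There is an averaged equation for $(\theta,w,u)$, with delay $\tau$ and semiflow $\Phi^\sigma$, that is invariant under shifts of $\theta$ and is $O(\varepsilon)$-close to (6) in $C^3$ on bounded sets. Fix $B$ and $T$. If a solution of (1) is $B$-bounded at $s_0$, then for $0\le\sigma\le T$,*

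$$
\begin{gathered}
V(s_0+\sigma)=\Phi^\sigma V(s_0)+O(\varepsilon^3),\\
\zeta(s_0+\sigma)=e^{-c'\varepsilon\sigma}\zeta(s_0)+O(\varepsilon^3),\qquad \chi(s_0+\sigma)=O(\varepsilon^2),
\end{gathered}\tag{7}
$$

*where $c'\asymp1$. For two such solutions, the three remainders differ by $O(\varepsilon^3D)$, $O(\varepsilon^3D)$ and $O(\varepsilon^2D)$. Here $D$ is the supremum distance between their variables $(\theta,w,u,\zeta,\chi)$ on $[s_0-2\tau,s_0]$.*

The proof is in Appendix A.

### 3.2 Dynamical diagnostics

Let $\mathcal U$ be an open set of initial data whose solutions are eventually uniformly bounded. Its *attractor* $\mathcal A$ is its $\omega$-limit set, which is compact and invariant.

The regime is *regular* if three conditions hold:

1. $\mathcal A$ is a topological two-torus.
2. The flow on $\mathcal A$ has a global cross-section whose return map is a circle homeomorphism.
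3. Every solution from $\mathcal U$ is asymptotic to a solution in $\mathcal A$.

The topological entropy is then zero. If the rotation number is rational, every solution from $\mathcal U$ converges to a periodic orbit, and the regime is *periodic*. Otherwise it is *incommensurable*.

The regime is *chaotic* if $\mathcal A$ has positive topological entropy and carries an invariant probability measure with positive largest Lyapunov exponent.

## 4 Analytical Results

**Theorem.** *Let $a,b,c>0$. There is $\Lambda>0$ such that the following holds for every sufficiently small $\varepsilon$, with $K\asymp\varepsilon^{-8}$ and $\tau_1\asymp\varepsilon^8$ given by (2). There are a nonempty open set $\mathcal U$, independent of $\tau_2$, and closed intervals*

$$\mathcal R_1<\mathcal C_1<\mathcal R_2<\dots<\mathcal R_N<\mathcal C_N,\qquad N\asymp\varepsilon^{-3},$$

*of length $\asymp\varepsilon^5$, located at $\tau_2\asymp\varepsilon$, with these properties.*

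*(i) For every $\tau_2\in\mathcal R_j$ the regime is regular. The rotation number is continuous and nonconstant on $\mathcal R_j$. Hence the regime is periodic for infinitely many $\tau_2\in\mathcal R_j$ and incommensurable for uncountably many.*

*(ii) For every $\tau_2\in\mathcal C_j$ the regime is chaotic, with entropy at least $\ln2/(7\tau_2)$.*

The proof fixes a large number $L$, then a large amplitude $R$, which determines $\Lambda$, and finally a small $\varepsilon$.

### 4.1 Single-delay dynamics of the phase equation

Take $R\in\pi/4+2\pi\mathbb N$ and $\Lambda=L\sqrt{2R/\pi}$. Without its cosine term, (6) has the free oscillation $\theta_R=-R\cos(s+\pi/6)$, which satisfies

$$\theta_R(s)-\theta_R(s-\tau)=R\sin s.$$

A state of (6) consists of $\theta$ on $[-\tau,0]$, modulo constants, together with $w$ and $u$. Write it as

$$(R+\rho)V_*+\xi,\qquad V_*=\Big(-\cos(\sigma+\tfrac\pi6),\ \tfrac12,\ \tfrac{\sqrt3}2\Big),\qquad \rho=\tfrac12(w+\sqrt3u)-R.$$

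We measure the history component $h$ of $\xi$ by

$$\|h\|_*=\inf\{\sup|\dot h_1|+R\sup|h_2|:\ h=h_1+h_2\},$$

and add the absolute values of the other components to obtain $\|\xi\|$. For fixed $R$ this is equivalent to the usual norm.

Choose a smooth function $m$ on $[-\tau,0]$ whose integrals against $1$, $\cos(\sigma+\pi/6)$ and $\sin(\sigma+\pi/6)$ are $0$, $0$ and $1$. Put

$$S(\theta_s)=\int_{-\tau}^0m(\sigma)\theta(s+\sigma)\,d\sigma.$$

On the free oscillation $S=R\sin s$. Integration by parts shows that $\dot S$ is also a continuous functional of $\theta_s$. Let $\Pi$ be the return map of (6) to the section $\Sigma=\{S=0,\ \dot S>0\}$.

**Lemma 2.** *Let $G(\psi)=2\varphi-\psi+L\cos\psi$. As $R\to\infty$, the return time is $2\pi+O(1/R)$ and*

$$\Pi(\rho,\xi)\to\big(G^2(\varphi+\rho)-\varphi,\ 0\big)$$

*in $C^1$, uniformly for bounded $\rho,\varphi$ and $\|\xi\|\le1$.*

*Proof.* Put $\theta=\theta_R+h$ and $H(s)=h(s)-h(s-\tau)$. Then

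$$
\dddot h+\dot h=\operatorname{Re}\big[e^{i(\varphi+H)}\dot Q\big],\qquad Q(s)=\Lambda\int_0^se^{iR\sin\sigma}\,d\sigma.\tag{8}
$$

By van der Corput's lemma, $Q$ is bounded on $[0,7]$ uniformly in $R$. By the stationary phase formula, it converges locally uniformly away from $s_1=\pi/2$ and $s_2=3\pi/2$ to a step function $Q_\infty$ (see Stein, 1993, Ch. VIII, for both facts). Since $R\equiv\pi/4\pmod{2\pi}$, both jumps equal $\Lambda\sqrt{2\pi/R}=2L$.

For Lipschitz $g$, integration by parts gives

$$\Big|\int_0^sg\,dQ\Big|\le C\Big(\sup|g|+\int_0^s|\dot g|\Big),$$

$$\Big|\int_0^sg\,d(Q-Q_\infty)\Big|\le(\sup|g|+\sup|\dot g|)\big(|Q-Q_\infty|(s)+\|Q-Q_\infty\|_{L^1}\big).$$

The part $h_2$ of the history changes the right side of (8) by $O(\Lambda/R)=o(1)$, so it can be dropped. The first bound and Gronwall's inequality then bound $h,\dot h,\ddot h$ uniformly in $R$.

The second bound shows that $h$ converges in $C^1$, and in $C^2$ away from $s_1,s_2$. The limit solves $\dddot h+\dot h=0$, with jumps $2L\cos(\varphi+H(s_n))$ in $\ddot h$. Both bounds apply equally to the variational equation, with $g=i\,\delta H\,e^{i(\varphi+H)}$. So the derivatives with respect to the initial state also converge, in operator norm.

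Between jumps the limit has the form

$$h=\text{const}-\rho\cos(s+\pi/6)+q\sin(s+\pi/6).$$

Each interval $[s_n-\tau,s_n)$ lies in $s>0$ and contains no jump. Hence $H(s_1)=\rho$ and $H(s_2)=-\rho$, with the value of $\rho$ just before the respective jump.

A jump of size $j$ at $s_n$ adds $j(1-\cos(s-s_n))$ to $h$, which changes $\rho$ by $(-1)^nj/2$. Writing $\psi=\varphi+\rho$, the successive values $\rho_1,\rho_2$ therefore satisfy

$$\varphi-\rho_1=G(\psi),\qquad \varphi+\rho_2=G^2(\psi).$$

Finally, $S(\theta_s)=R\sin s+S(h_s)$, and the last term is bounded in $C^1$. The return time is thus $2\pi-q_2/R+o(1/R)$, where $q_2$ is the final value of $q$. Its variation is $-\delta q_2/R+o(1/R)$.

The velocity of the state is $R$ times the direction associated with $q$, plus $O(\sqrt R)$. The shift in time therefore cancels $q_2$ and $\delta q_2$, which leaves the stated limit. ∎

Now set

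$$
\varphi=-\frac L2+\frac{\mu-3/4}{L},\qquad P=\frac{L(\varphi+\rho)+1}{2}.\tag{9}
$$

Expanding the cosine shows that, in the coordinate $P$, the map $G$ equals

$$f_\mu(P)=\mu-P^2$$

up to $O(L^{-2})$ in $C^1$ on bounded sets. For an interval $J$, let $\mathcal W(J)$ be the subset of $\Sigma$ with $P\in J$ and $\|\xi\|\le1$. We say that $\Pi$ *traps* this set if its image lies inside it at positive distance from the boundary.

**Lemma 3.** *For $L$ large and then $R$ large, the following hold uniformly in $\mu$.*

*(a) If $0.3\le\mu\le0.4$, then $\Pi$ traps $\mathcal W([-1,1])$, and its iterates converge uniformly there to an exponentially attracting fixed point. The corresponding solution $\Gamma$ is periodic up to a shift of $\theta$. Its frequency $\nu(\mu)$ satisfies $\nu(0.3)\ne\nu(0.4)$.*

*(b) If $1.8\le\mu\le1.9$, then $\Pi$ traps $\mathcal W([-1.92,1.92])$. States with $|P|=0.1$ return with $P<-1.3$, and states with $|P|=1.1$ return with $P>1.3$.*

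*Proof.* In case (b), $f_\mu$ maps $[-1.92,1.92]$ into $[-1.89,1.9]$. Moreover $f_\mu^2(\pm0.1)<-1.4$ and $f_\mu^2(\pm1.1)>1.4$. Lemma 2 gives the claim.

In case (a), $f_\mu^2$ maps $[-1,1]$ into $[-0.19,0.4]$. The map $f_\mu$ sends $[-0.45,0.45]$ into its interior, with slope at most $0.9$ in modulus. By Lemma 2, $\Pi$ maps $\mathcal W([-1,1])$ into $\mathcal W([-0.45,0.45])$ and is a contraction there.

It remains to compare the frequencies. Along $\Gamma$, let $w_n$ and $F_n$ be the Fourier coefficients of $w$ and of the cosine term in (6), so that $F_n=(1-n^2\nu^2)w_n$. The product $(\ddot w+w)(w(s)-w(s-\tau))$ is the derivative of the periodic function $\Lambda\sin(\varphi+\theta(s)-\theta(s-\tau))$. Its mean vanishes, which gives

$$(1-\nu^2)(1-\cos\nu\tau)|w_1|^2=\sum_{n\ge2}\frac{(1-\cos n\nu\tau)|F_n|^2}{n^2\nu^2-1}.$$

Let $\psi_*$ be the fixed point of $G$ in the interval considered. As $R\to\infty$, we have $\nu\to1$ and $|w_1|/R\to1/2$. The primitive of the cosine term converges in $L^2$ to a step function with two jumps $2L\cos\psi_*$, half a period apart.

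Hence $|F_n|$ tends to $2L|\cos\psi_*|/\pi$ for even $n$ and to zero for odd $n$. The $L^2$ convergence justifies passing to the limit in the sum. Thus $R^2(1-\nu^2)$ tends to a positive constant times $L^2\cos^2\psi_*$.

Since $L\psi_*=\sqrt{1+4\mu}-2+O(L^{-2})$, this limit differs at $\mu=0.3$ and $\mu=0.4$. ∎

### 4.2 Two-delay dynamics

Fix $L$ and $R$ as in Lemma 3. The windows are the intervals of $\tau_2$ on which

$$
\omega\tau_2\equiv-\frac L2+\frac{\mu-3/4}{L}\pmod{2\pi},\tag{10}
$$

with $\mu$ in one of the ranges of Table 1. Each has length $1/(10L\omega)$. The pattern repeats with period $2\pi/\omega$, hence $\asymp\varepsilon\omega\tau_*\asymp\varepsilon^{-3}$ times.

**Table 1.** Dynamical regimes as $\tau_2$ varies.

| Window | $\mu$ | Map $f_\mu^2$ | Dynamics of (1) |
|---|---|---|---|
| $\mathcal R_j$ | $[0.3,0.4]$ | Attracting fixed point | Periodic or incommensurable |
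| $\mathcal C_j$ | $[1.8,1.9]$ | Horseshoe | Chaos |

Put $\vartheta=\arg(u+iw)$. At $t=0$, let $\rho_0=|u+iw|-R$ and $\tilde P=L\rho_0/2-L^2/4+1/8$. Let $\mathcal U$ be the open set of initial data with $A\ne0$ and

$$
|z(0)|+\int_{-2\tau_*}^0|x|\,dt<\varepsilon^7\sqrt I,\qquad \|\chi_0\|<1,\qquad \Big|\vartheta+\frac\pi6\Big|<\varepsilon,\qquad -0.9<\tilde P<0.3.\tag{11}
$$

These conditions do not involve $\tau_2$. Any $\Theta$ and any admissible $(w,u)$ are realized by the following data. Determine $A$ and $Y$ from (4) and (5), and take $z(0)=0$. Put $x=2\operatorname{Re}(Ae^{\lambda t})$ on $[-\tau_1,0]$ and $x=0$ before $-2\tau_1$, with linear interpolation in between.

For $0\le t\le\tau_2$, the first condition in (11) gives $Z=O(\varepsilon^7)$. By the last paragraph of Appendix A, the state at $s=\tau$ is within $O(\varepsilon)$ of $V_0=(R+\rho_0)V_*$, and Lemma 1 applies from then on.

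By (9), $V_0$ has coordinate $P_0=\tilde P+\mu/2$. In regular windows $P_0\in(-1,1)$. In chaotic windows $P_0$ ranges over a subinterval of $(-1.92,1.92)$ containing $[0.1,1.1]$.

Since $S$ and $\dot S$ are continuous functionals, Lemma 1 shows that the solution crosses $\Sigma$ transversally, near the times predicted by (6). Its crossing states $V_1,V_2,\dots$, starting near $s=\tau+2\pi$, depend continuously on the initial data and satisfy

$$
V_{n+1}=\Pi(V_n)+O(\varepsilon),\qquad n\ge0.\tag{12}
$$

The trapping in Lemma 3 keeps $V_n$ in the relevant set $\mathcal W$, and (7) keeps $|\zeta|<3$. So (12) holds for all $n$, the solutions are uniformly bounded, and $\mathcal A$ is defined.

#### 4.2.1 Chaotic windows

Let $P_n$ be the coordinate of $V_n$, and put $J_\pm=\pm[0.1,1.1]$. Suppose that $P_n$ runs through $J_+$ or $J_-$ along a path in $\mathcal U$. By Lemma 3(b) and (12), $P_{n+1}$ then takes values below $-1.2$ and above $1.2$. So it runs through each of $J_+$ and $J_-$ on suitable subpaths.

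Start with a path on which $P_0$ runs through $J_+$. Nested subpaths give, for every sequence of signs $(\sigma_n)_{n\ge1}$, a solution with $P_n\in J_{\sigma_n}$ for all $n$. Prefixing longer and longer words and passing to a limit realizes every sequence inside $\mathcal A$.

Each return takes less than $7\tau_2$ in the original time. By transversality, two solutions that stay sufficiently close have close crossing times, and hence the same signs. Thus $\mathcal A$ contains $2^n$ solutions that separate by a fixed distance within time $7n\tau_2$. Its entropy is at least $\ln2/(7\tau_2)$.

For the Lyapunov exponent we use three known facts.

1. A compact invariant set of a $C^1$ map with compact derivative has finite box dimension (Mañé, 1981). This applies to the solution map for $t\ge2\tau_*$.
2. The uniform growth rate of a continuous subadditive cocycle over a compact system is the supremum of its rates over ergodic measures (Schreiber, 1998).
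3. Entropy is at most the box dimension times the positive part of the logarithm of a local Lipschitz constant (Katok and Hasselblatt, 1995, §3.2).

Suppose no invariant measure had a positive exponent. By the second fact, for each $\delta>0$ some time-$t$ map would be locally $e^{\delta t}$-Lipschitz on $\mathcal A$. The other two facts would then force zero entropy. This contradiction proves (ii).

#### 4.2.2 Regular windows

**Step 1: coordinates.** The exponentially attracting solution $\Gamma$ persists to the averaged equation, with estimates uniform in $\varepsilon$ and $\mu$. Let $T_0$ be its period. Taking $\theta$ modulo $2\pi$, its segments and their $\theta$-shifts form an invariant torus $\{M(p)\}$. Parametrize it by time along $\Gamma$ and by the shift, so that $\Phi^T$ translates $p$ whenever $T$ is a multiple of $T_0$.

Along $\Gamma$ we have $\dot\vartheta=1+O(R^{-1/2})>0$. So every nearby segment is uniquely $V=M(p)+W$, where $V$ and $M(p)$ share the current values of $\vartheta$ and $\theta$.

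Let $(p^+,W^+)$ be the coordinates of $\Phi^TV$. At $W=0$, we have $W^+=0$ and $p^+-p$ is constant. Choose $T$ large enough that $\|\partial_WW^+\|\le1/8$ there. For $\|W\|\le\delta$, with $\delta$ independent of $\varepsilon$, it follows that

$$
\|\partial_WW^+\|\le\tfrac14,\qquad \partial_Wp^+=O(1),\qquad \partial_pW^+,\ \partial_p(p^+-p)=O(\|W\|).\tag{13}
$$

By Lemma 3(a) and (12), all solutions from $\mathcal U$ enter $\|W\|\le\delta$ after a bounded number of returns. By (7) and (13), each further time $T$ replaces $\|W\|$ by at most $\|W\|/4+O(\varepsilon^3)$. Eventually, therefore, $\|W\|=O(\varepsilon^3)$.

Let $\mathcal T$ be the set of entire solutions with $\|W\|\le\delta$, $|\zeta|\le3$ and $\|\chi\|\le1$ at all times. They also satisfy $\|W\|=O(\varepsilon^3)$, and they include all solutions in $\mathcal A$.

**Step 2: a cone estimate.** Consider two solutions obeying these bounds, with $\|W\|=O(\varepsilon^3)$. Let $d$ be the distance between their values of $p$, and $d_W$ the distance between their values of $W$. Let $d_\zeta$ be the supremum distance between their pairs $(\zeta,\chi)$ over the last interval of length $2\tau$.

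In Lemma 1 we then have $D\le C(d+d_W+d_\zeta)$. After time $T$, that lemma and (13) give, for some $c_1>0$,

$$
\begin{aligned}
d^+&\ge d-Cd_W-C\varepsilon^3(d+d_W+d_\zeta),\\
d_W^+&\le\tfrac14d_W+C\varepsilon^3(d+d_W+d_\zeta),\\
d_\zeta^+&\le(1-2c_1\varepsilon)d_\zeta+C\varepsilon^2(d+d_W+d_\zeta).
\end{aligned}
$$

With $d_\perp=\max(\varepsilon^{-2}d_W,d_\zeta)$, these imply

$$d^+\ge d-C\varepsilon^2\max(d,d_\perp),\qquad d_\perp^+\le(1-c_1\varepsilon)\max(d,d_\perp).$$

For small $\varepsilon$, the cone $d_\perp\le d$ is thus forward invariant, and inside it a positive $d$ stays positive. Outside it, $d_\perp$ contracts by the factor $1-c_1\varepsilon$.

Suppose the bounds hold from step $j_0$ on and $d=0$ at step $n$. At any step $j\le n$, either the pair is in the cone, which forces $d=d_\perp=0$, or it has been outside the cone since step $j_0$. In both cases, at step $j$,

$$
\max(d,d_\perp)\le C(1-c_1\varepsilon)^{j-j_0},\qquad j_0\le j\le n.\tag{14}
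$$

**Step 3: the attractor is a torus.** Letting $j_0\to-\infty$ in (14) shows that a solution in $\mathcal T$ is determined by its phases $(\vartheta,\Theta)$ at one instant.

To see that every pair of phases occurs in $\mathcal A$, take a circle of the explicit initial data above, with $(w,u)$ fixed and $\Theta$ varying. Its image in the cylinder $(\vartheta,\Theta)\in\mathbb R\times S^1$ winds once around the cylinder and moves uniformly to $\vartheta=+\infty$. It therefore sweeps every point with large $\vartheta$.

Apply this to the points $(\vartheta+2\pi n,\Theta)$ and let $n\to\infty$. The limit is a state in $\mathcal A$ with the prescribed phases. Hence $(\vartheta,\Theta)$ maps $\mathcal A$ homeomorphically onto the two-torus, and $\mathcal T$ consists exactly of the solutions in $\mathcal A$.

Since $\Theta'>0$, the circle $\Theta=0$ is a global cross-section. Its return map is a homeomorphism, because the phases determine the entire solution.

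**Step 4: attraction.** Given a solution from $\mathcal U$, choose for each large $n$ the solution in $\mathcal A$ with the same phases at step $n$. Apply (14) and pass to a convergent subsequence as $n\to\infty$. The limit is a solution in $\mathcal A$ that the given one approaches exponentially. The regime is therefore regular.

**Step 5: the rotation number.** As $\tau_2$ converges within a window, limits of solutions in the attractors belong to the limiting set $\mathcal T$. By Step 3, the circle homeomorphism depends continuously on $\tau_2$, and so does its rotation number $\varrho=\lim\vartheta/\Theta$.

The mean of $\dot\vartheta$ is $\nu(\mu)+O(\varepsilon)$, and that of $\dot\Theta$ is $3\omega\tau_2/\pi+O(1)$. Hence

$$\varrho=\frac{\pi}{3\omega\tau_2}\big(\nu(\mu)+O(\varepsilon)\big).$$

Across a window the prefactor has relative variation $O(\varepsilon^4)$, while $\nu(0.3)\ne\nu(0.4)$. So $\varrho$ is nonconstant and its values fill an interval. This proves (i) and completes the proof of the theorem. ∎

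## 5 Discussion

Table 2 compares the theorem with the closest earlier result.

**Table 2.** Chaotic–periodic alternation in system (1).

| Feature | Salinas-Gutiérrez et al. (2026) | Present work |
|---|---|---|
| Evidence | Simulation | Proof |
| $(a,b,c)$ | $(3,0.1,1)$ | All positive values |
| Number of alternations | Several | Arbitrarily many, $\asymp K^{3/8}$ |
| Location of windows | Read from diagrams | Formula (10) |
| Gain | Moderate, either sign | Large and positive |

### 5.1 Chaotic–periodic alternation

The mechanism is a phase effect. The feedback creates a fast oscillation of frequency $\omega$, and the price channel returns it with phase lag $\omega\tau_2$. This lag sets the parameter of a quadratic map. Each increase of $\tau_2$ by $2\pi/\omega$ passes again through the regular and chaotic ranges of that map.

The result has three limits. It covers the economic parameters of the earlier simulations, but not their particular gains and delays. It does not assert that almost every solution in a chaotic window is chaotic. Finally, although regularity and chaos each hold on whole intervals, we do not prove that the periodic values inside a regular window form intervals.

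### 5.2 Economic interpretation

No choice of savings rate, investment cost and elasticity protects the model from this effect. For example, if $ab>1$, then $x^2+z^2+(y-1/b)^2$ is a strict Lyapunov function of the undelayed system, so that economy is globally stable. The theorem applies to it nonetheless.

Short lags give no protection either, since both delays tend to zero with $\varepsilon$. Under a strong trend-following policy, a relative error of order $\varepsilon^4$ in the transmission delay can separate periodic from chaotic motion. The gains required are very large, so this is a statement about the structure of the model, with no claim of empirical calibration.

## 6 Conclusions

For all positive economic parameters, the Ma–Chen system with two delays can alternate any prescribed number of times between periodic and chaotic regimes as the transmission delay alone increases. The proof locates the windows and reduces the transitions to an explicit one-dimensional map. Corresponding theorems for moderate or anti-cyclical gains, and for chaos from a set of initial data of positive measure, remain open.

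## Appendix A: Proof of Lemma 1

### A.1 The remaining modes

From (2), $\Delta'(\lambda)=1-\eta\cot\eta+i\eta$. Together with (3), this gives

$$
\kappa_1=\tfrac13+O(\eta^2),\qquad \kappa_2=\eta^{-1}(1+O(\eta^2)),\qquad \frac{I\kappa_2}{4\omega}=\gamma+O(\varepsilon^6).\tag{A1}
$$

The last identity is the reason for the choice of $\gamma$. Differentiating (4) yields $A'=\lambda A+\kappa(Yx+z)$. The function $2\operatorname{Re}(Ae^{\lambda\sigma})$ is the spectral projection of the segment of $x$ onto the roots $\lambda,\bar\lambda$, so $\chi$ is the scaled complementary component.

In the time $t/\tau_1$, the linear part of the $x$-equation tends to $x'=x-x(\cdot-1)$. Its characteristic function $\ell-1+e^{-\ell}$ has a double zero at $0$ and no other real zero. A zero $\ell_1+i\ell_2$ with $\ell_2>0$ satisfies

$$e^{-\ell_1}=\ell_2/\sin\ell_2,\qquad \ell_1=1-\ell_2\cot\ell_2.$$

For $\ell_2<\pi$ these give opposite signs for $\ell_1$. Hence $\ell_2>2\pi$ and $\ell_1<-\ln2\pi<-1$.

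The projection onto the two roots near zero depends continuously on the coefficients. Variation of constants on its complement (Hale and Verduyn Lunel, 1993, Ch. 7) therefore gives, uniformly in $\varepsilon$,

$$
\|\chi_t\|\le Ce^{-(t-t_0)/\tau_1}\|\chi_{t_0}\|+C\sup_{[t_0,t]}|F|,\qquad F=YX+Z.\tag{A2}
$$

Here we used $\tau_1\varepsilon^{-8}=1/k$. By linearity, the same bound holds for the difference of two solutions.

### A.2 Equations in the slow variables

Since $X=e^r\cos\Theta+\varepsilon^8\chi_t(0)$, the exact equations are

$$
\begin{aligned}
r'&=-\gamma+2e^{-r}(\kappa_1\cos\Theta-\kappa_2\sin\Theta)F,\\
\theta'&=-2e^{-r}(\kappa_1\sin\Theta+\kappa_2\cos\Theta)F,\\
Y'&=I(1-2X^2)-bY,\\
\zeta'&=-c\zeta+(c-\gamma)e^r\sin\Theta-2\kappa_2F-\omega\varepsilon^8\chi_t(0).
\end{aligned}
$$

In addition, $\omega Z(t)=(\zeta-e^r\sin\Theta)(t-\tau_2)$.

While the scaled variables are bounded, $r=O(\varepsilon^3)$, $Y=O(\varepsilon^2)$ and $Z=O(\varepsilon^5)$. Each $O$-term below is a smooth function of the current and delayed scaled variables, periodic in the phases, whose derivatives obey the same bound.

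The terms containing $\chi$ contribute $O(\varepsilon^4)$ to the slow-time equations, and we omit them from the displays. Substituting (5) and using (A1) gives

$$
\begin{aligned}
\theta'&=-\kappa_2Y_1(1+\cos2\Theta)+O(1),\\
Y_1'&=I(1-e^{2r})(1+\cos2\Theta)+\frac I\omega\theta'\cos2\Theta-bY\\
&=-\eta\Omega^2u(1+\cos2\Theta)+O(\varepsilon^2),\\
r'&=\kappa_1Y_1(1+\cos2\Theta)-\kappa_2Y_1\sin2\Theta-\gamma\cos4\Theta-2\kappa_2Z\sin\Theta+O(\varepsilon^3).
\end{aligned}
$$

In particular $\theta'=O(\varepsilon^{-1})$ and $Y_1'=O(\varepsilon)$. The two oscillating terms in the definition of $r$ in (5) therefore have total derivative

$$-\kappa_2Y_1\sin2\Theta-\gamma\cos4\Theta+O(\varepsilon^3),$$

which cancels the corresponding terms of $r'$. Using (3) and $ds/dt=\Omega(1+O(\varepsilon))$, we obtain

$$
\begin{aligned}
\dot\theta&=w(1+\cos2\Theta)+O(\varepsilon),\\
\dot w&=u(1+\cos2\Theta)+O(\varepsilon),\\
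\dot u&=-w(1+\cos2\Theta)-2\Lambda\,\omega Z\sin\Theta+O(\varepsilon),\\
\dot\zeta&=-c'\varepsilon\zeta+U(w,u,\Theta)+O(\varepsilon^3).
\end{aligned}\tag{A3}
$$

Here $c'=3c\tau_2/(\pi\varepsilon)$, and

$$U=\frac{3\tau_2}{\pi}e^r\big[(c-\gamma)\sin\Theta-2\kappa_2Y\cos\Theta\big]=O(1).$$

The functions $r$ and $Y$ are $\pi$-periodic in $\Theta$, so $U$ changes sign under $\Theta\mapsto\Theta+\pi$. The first three right sides of (A3), including their $O(\varepsilon)$ terms, are affine in $Z$. Their coefficients of $Z$ change sign in the same way.

### A.3 Averaging

Insert $\Theta(t)=\omega t+\theta(s)$ and $\Theta(t-\tau_2)=\omega t-\varphi+\theta(s-\tau)$ in (A3), and average over the angle $\omega t$. By the sign changes just noted, both $U$ and the terms containing the delayed $\zeta$ have mean zero.

The first three averaged equations thus form a closed system, invariant under shifts of $\theta$. This is the averaged equation of Lemma 1. It is $O(\varepsilon)$-close to (6), because the mean of $2\sin\Theta(t)\sin\Theta(t-\tau_2)$ is $\cos(\varphi+\theta(s)-\theta(s-\tau))$.

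For a solution that is $B$-bounded at $s_0$, (A3) bounds the derivatives of $\theta,w,u,\zeta$ from $s_0-\tau$ onward, as long as the variables remain bounded. The angle $\omega t$ advances at rate $\asymp\varepsilon^{-4}$ in slow time. One integration by parts therefore shows that each mean-zero term has integral $O(\varepsilon^4)$.

Gronwall's inequality now gives the first two estimates in (7). Since the averaged solution is bounded on $[0,T]$, it also shows that the variables do remain bounded. The third estimate follows from (A2), started at $s_0-\tau$, because $F=O(\varepsilon^2)$.

For two solutions, (A2), (A3) and Gronwall's inequality bound the differences of the variables by $CD$. The same bound holds for the differences of $\dot\theta,\dot w,\dot u,\dot\zeta$ from $s_0-\tau$ onward. The integrals of the mean-zero terms then differ by $O(\varepsilon^4D)$. This and (A2) give the claims for $\zeta$ and $\chi$.

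Let $E$ and $\tilde E$ be the two remainders in $V$. Since the averaged right side is $C^2$, subtracting their integral equations gives

$$\|E-\tilde E\|(\sigma)\le C\varepsilon^3D+C\int_0^\sigma\big(\|E-\tilde E\|+\|E\|D\big)\,d\sigma'.$$

As $E=O(\varepsilon^3)$, Gronwall's inequality gives $E-\tilde E=O(\varepsilon^3D)$. ∎

Finally, consider data in $\mathcal U$. On $0\le s\le\tau$ we have $\omega Z=O(\varepsilon^2)$, so the same argument applies to (A3) without its feedback term. It shows that $(\theta,w,u)$ follows a free oscillation up to $O(\varepsilon)$, that $|\zeta|<2$, and that $\chi$ is bounded. It also bounds the derivatives of $\theta,w,u,\zeta$. The proof of (7) uses only these bounds on the last delay interval, so (7) holds from $s_0=\tau$, as required in Section 4.2.
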